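# Order determination for high dimensional autoregressions with more parameters than observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $p$-dimensional autoregression of order $k$ cannot be fitted by least squares to $n$ observations when $kp>n$. Existing methods for finding its order then rely on sparse or banded coefficient matrices. We show that no such structure is needed, and we find the optimal rate. For linear processes whose spectral density is bounded above and below, and for $p/n\to y$ with $ky\ge4$, the smallest detectable departure from order $k$ is $n^{-\omega+o(1)}$. The exponent $\omega$ is a harmonic measure, given by a ratio of two elliptic integrals. A polynomial rate is attainable for every $y$. The order remains consistently estimable in larger dimensions if and only if $\log p/\log n\to1$. The same method gives the minimax rate for the log-determinant of the prediction error covariance, and for that of a covariance matrix when $p/n$ stays above one.

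## 1. Introduction

The vector autoregression is the working model for much of multivariate time series analysis, and the first decision in using it is the number of lags. Data sets with as many series as time points, or more, are now common. We study this decision in the linear model

$$X_t=\sum_{j=0}^\infty\psi_j\varepsilon_{t-j},\qquad t=1,\dots,n. \tag{1.1}$$

Here $X_t,\varepsilon_t\in\mathbb R^p$, and the $\psi_j$ are unknown real $p\times p$ matrices. Throughout, $p=p(n)\ge y_0n$ for some constant $y_0>0$.

The autocovariance matrices are $\Gamma_u=EX_tX_{t-u}^*$. Let $\Sigma_k$, $0\le k\le\infty$, be the error covariance of the best linear predictor of $X_t$ from its last $k$ values. Then

$$\Delta_k=p^{-1}\operatorname{Tr}(\Sigma_k-\Sigma_\infty) \tag{1.2}$$

is the loss per coordinate from using only $k$ lags. The *autoregressive order* is the least $k$ with $\Delta_k=0$. Our goal is to find how small a positive value of $\Delta_k$ can be told apart from zero.

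We first recall what is known. For fixed $p$, the order is chosen by penalizing an estimate of $\log\det\Sigma_k$; see Akaike (1974) and Hannan and Quinn (1979). When $kp>n$, the least squares residuals vanish and these criteria are undefined. The usual remedy is to assume banded or sparse coefficients, as in Bhattacharjee and Bose (2014), Basu and Michailidis (2015) and Cubadda, Margaritella and Prifti (2026).

Without such assumptions, the main tool has been the limiting spectral distribution (LSD) of the sample autocovariance matrices when $p/n\to y$. Jin et al. (2014) treated white noise, and Liu, Aue and Paul (2015) treated simultaneously diagonalizable coefficients. Bhattacharjee and Bose (2016) allowed non-commuting coefficients and obtained the LSD of every symmetric polynomial in these matrices. They proposed graphical methods for order determination as an application. Their method for autoregressions needs estimators of the coefficient matrices that are consistent in spectral norm, so it again depends on structure. Li, Lam, Yao and Yao (2019) tested for white noise, which is the case $k=0$.

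For $k\ge1$, the null hypothesis has $kp^2$ unknown coefficients, while the sample consists of $np$ numbers. In Theorem 3.1 we show that it can be tested at a polynomial rate for every value of $y$. When $kp\ge4n$, we determine the minimax rate up to a logarithmic factor. For smaller $p$ our bounds do not match. The test needs only four moments and runs in polynomial time. Theorem 3.2 gives the corresponding rate for $\log\det\Sigma_k$.

The closest earlier results concern independent observations. Kong and Valiant (2017) estimated the spectral moments of a covariance matrix by sums over cycles. Kong and Valiant (2018) combined such sums with a polynomial approximation of the inverse to estimate the residual variance of a regression, and found the exponent of the sample complexity up to constants. Verzelen and Gassiat (2018) showed that consistency in that problem fails when $p\ge n^{1+\epsilon}$ and the covariance is unknown. Cai, Liang and Zhou (2015) found the optimal rate for the log-determinant when $p\le n$, and showed that the unnormalized log-determinant cannot be estimated consistently when $p>n$.

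Our statistic follows the plan of Kong and Valiant. We also use the duality between approximation and moment matching of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Exponents that come from analytic continuation appear in Polyanskiy, Suresh and Wu (2017) and Trefethen (2020).

Two new estimates give the exact exponent. Lemma 5.2 finds the exponential growth rate of the variance for products of about $\log n$ autocovariance matrices. Lemma 5.5 bounds the total variation distance between two randomly rotated Gaussian processes, with the same growth rate.

Section 2 defines the exponent, Section 3 states the results, and Section 4 describes the test and its uses. The proofs are in Section 5.

## 2. Some notions from potential theory

Fix $0<r<1<R$, and consider the disc $|z|\le R$ slit along $[0,r]$. Put

$$\Xi(z)=\kappa\int_r^z\frac{d\zeta}{\sqrt{\zeta(\zeta-r)(1-r\zeta/R^2)}},\qquad\text{where}\quad \kappa\int_0^r\frac{dx}{\sqrt{x(r-x)(1-rx/R^2)}}=\pi,$$

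and the root is positive on $(r,R]$. On the slit, $\Xi=\pm i\vartheta(x)$ modulo $2\pi i$, where $\vartheta$ decreases from $\pi$ to $0$. On the circle the radicand equals $\zeta^2|\zeta-r|^2/R^2$, so $d\Xi$ is imaginary there.

Hence $\operatorname{Re}\Xi$ is harmonic in the slit disc, zero on the slit, constant on the circle, and positive in between. Write $v=\Xi(1)$ and $V=\Xi(R)$. The *harmonic measure* of the circle, seen from the point $1$, is

$$\omega(R)=\frac vV=\int_r^1\frac{dx}{\sqrt{x(x-r)(R^2-rx)}}\Bigg/\int_r^R\frac{dx}{\sqrt{x(x-r)(R^2-rx)}}. \tag{2.1}$$

It is the probability that planar Brownian motion started at $1$ reaches the circle before the slit. It decreases from $1$ to $0$ as $R$ increases.

Since $1-r\le1-rx/R^2\le1$ on $[0,R]$, we have, with constants depending only on $r$,

$$v\asymp1,\qquad V\asymp\log(2R),\qquad|\vartheta'(x)|\asymp\{x(r-x)\}^{-1/2}. \tag{2.2}$$

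Also, $V-v$ is bounded away from zero when $R$ is bounded away from $1$.

Continuation around $0$ or $r$ changes $\Xi$ to $-\Xi$ modulo $2\pi i$. Therefore, for every integer $d\ge1$, the function

$$\Phi_d=\cosh(d\,\Xi)$$

is analytic in a neighbourhood of the closed disc. These functions will play the role of Chebyshev polynomials.

## 3. Main results

Write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. The spectral density of (1.1) is $f(\theta)=\psi(\theta)\psi(\theta)^*$, where $\psi(\theta)=\sum_j\psi_je^{-ij\theta}$. Fix $0<a<1$ and $b\ge3$. Let $\mathcal P$ be the class of processes (1.1) that satisfy the following assumptions.

**(A1)** The $\varepsilon_{t,i}$ are independent, with mean $0$, variance $1$ and $E\varepsilon_{t,i}^4\le b$.

**(A2)** $\|\psi_j\|\le be^{-j/b}$ for all $j$.

**(A3)** $aI\le f(\theta)\le I$ for all $\theta$.

The upper bound in (A3) fixes the scale. From now on $r=1-a$. In lower bounds we take $b\ge k+1$, so that (A2) allows lags up to $k+1$.

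To see why (2.1) appears, let $Y_t$ be the vector formed by stacking $X_{t-1},\dots,X_{t-k}$, and put

$$T=EY_tY_t^*,\qquad G=I-T,\qquad\Lambda_u=\Gamma_u-E(X_tY_t^*)\,T^{-1}E(Y_tX_{t-u}^*).$$

The matrix $\Lambda_u$ is the covariance of the order $k$ residual with $X_{t-u}$. It vanishes for $1\le u\le k$. The projection of this residual on the whole past has mean square $p\Delta_k$, and the covariance operator of the past lies between $aI$ and $I$. Hence

$$a\Delta_k\le p^{-1}\sum_{u>k}\|\Lambda_u\|_F^2\le\Delta_k. \tag{3.1}$$

The difficulty is the inverse $T^{-1}$, which is the resolvent $(z-G)^{-1}$ at $z=1$. We shall see that a normalized trace containing $G^j$ can be estimated with error about $p^{-1}R^j$, where $R=\sqrt{kp/n}$. So the data give accurate information about the resolvent for $|z|>R$. By (A3), the resolvent is analytic off $[0,r]$. We must therefore continue it from the circle to the point $1$, and the loss in doing so is measured by $\omega(R)$.

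The minimax error of testing at separation $\delta$ is

$$\mathcal R_n(\delta)=\inf_\varphi\Big\{\sup_{\mathcal P:\ \Delta_k=0}E\varphi+\sup_{\mathcal P:\ \Delta_k\ge\delta}E(1-\varphi)\Big\},$$

where $\varphi$ ranges over all tests based on $X_1,\dots,X_n$. Let

$$R_n=\sqrt{kp/n},\qquad R_n^+=\begin{cases}R_n,&kp\ge4n,\\ 1+kp/(4n),&kp<4n.\end{cases}$$

For a given choice of $R$, put

$$\delta_n=p^{-\omega(R)},\qquad\ell_n=\log(1/\delta_n).$$

If $\log p/\log n\to1$, then $\ell_n\to\infty$ for the choices below, by (2.2). Constants $c,C$ may depend on $a,b,k,y_0$ and on a lower bound for $R-1$.

**Theorem 3.1.** *Fix $k\ge1$. In (a) and (b), suppose that $\log p/\log n\to1$.*

*(a) With $R=R_n^+$, we have $\mathcal R_n(\delta_n\ell_n^C)\to0$.*

*(b) If $\liminf kp/n>1$, then with $R=R_n$ we have $\mathcal R_n(\delta_n\ell_n^{-C})\to1$.*

*(c) If $p\ge n^{1+\epsilon}$ for some $\epsilon>0$, then $\mathcal R_n(\delta)\to1$ for some constant $\delta>0$.*

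*Parts (b) and (c) remain true when $\mathcal P$ is restricted to Gaussian autoregressions of order at most $k+1$.*

In particular, if $p/n\to y$ and $ky\ge4$, the minimax separation is

$$n^{-\omega(\sqrt{ky})+o(1)}.$$

The next theorem concerns the quantity on which information criteria are based. Put $\mathcal H_k=p^{-1}\log\det\Sigma_{k-1}$.

**Theorem 3.2.** *Fix $k\ge1$, and suppose that $\log p/\log n\to1$.*

*(a) With $R=R_n^+$, some estimator satisfies $\sup_{\mathcal P}P(|\hat{\mathcal H}-\mathcal H_k|>\delta_n\ell_n^C)\to0$.*

*(b) If $\liminf kp/n>1$, then with $R=R_n$ every estimator satisfies*
$$\liminf_n\ \sup_{\mathcal P}P\big(|\hat{\mathcal H}-\mathcal H_k|>\delta_n\ell_n^{-C}\big)\ge\tfrac12.$$

*(c) For $k=1$ and the subclass of independent observations ($\psi_j=0$ for $j\ge1$), both statements hold with $R=\sqrt{p/n}$ whenever $\liminf p/n>1$.*

Thus, for every $y>1$, the minimax rate for $p^{-1}\log\det\Sigma$ over covariance matrices with $aI\le\Sigma\le I$ is $n^{-\omega(\sqrt y)+o(1)}$.

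### 3.1. Examples

**Example 1.** Let $X_t=\sum_{j\le K}A_jX_{t-j}+\psi_0\varepsilon_t$ be a causal autoregression satisfying (A1) and (A3). Schur complements of its covariance matrices lie between $aI$ and $I$, so

$$a\,p^{-1}\sum_{j>k}\|A_j\|_F^2\le\Delta_k\le p^{-1}\sum_{j>k}\|A_j\|_F^2.$$

For the same reason, the companion matrix $\mathcal A$ and the covariance $T_K$ of $K$ consecutive observations satisfy $\mathcal A^KT_K\mathcal A^{*K}\le T_K-aI\le rT_K$. This gives $\|\psi_j\|^2\le r^{\lfloor j/K\rfloor}$. So (A2) holds automatically for a suitable $b$.

**Example 2.** Suppose that the $\psi_j$ are symmetric and commute, as in Liu, Aue and Paul (2015), and let $p/n\to y$. Take the determinant of the $k\times k$ block matrix $T$ over the commutative ring generated by the $\Gamma_u$. It is a matrix lying between $a^kI$ and $I$, and its product with $\Lambda_u$ is a polynomial of degree $k+1$ in the autocovariances. By Lemma 5.2, separation $n^{-1}(\log n)^C$ then suffices for every $y$. The slower rate in Theorem 3.1 is thus an effect of non-commutativity.

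**Example 3.** For $a=1/4$, the exponent is about $0.49$ when $kp/n=4$ and about $0.28$ when $kp/n=100$. In general, as $p/n\to\infty$,

$$\omega(R_n)\sim\frac2{\log(kp/n)}\,\log\frac{1+\sqrt a}{1-\sqrt a}.$$

## 4. The test and its applications

### 4.1. The statistic

Let $L=\lceil\log^3n\rceil$, $B=L\lceil\log n\rceil$ and $N=\lfloor n/(B+2L)\rfloor$. Mark off $N$ *batches* of $B$ consecutive times, each preceded by a gap of $2L$ times.

We call $G=I-EY_tY_t^*$ the *ordinary letter*. A *special letter* is a matrix $EZ_tZ_t'^*$, where each of $Z_t,Z_t'$ is either $Y_t$ or some $X_{t-u}$ with $0\le u\le L$. For a letter $M_i$, let $\hat M_i(\nu)$ be the result of replacing the expectation by the average over $t$ in batch $\nu$.

For a square product $M=M_1\cdots M_j$ of letters, called a *word*, put

$$\hat U(M)=\frac1{(N)_j}\sum_{\nu_1,\dots,\nu_j\ \mathrm{distinct}}\operatorname{Tr}\hat M_1(\nu_1)\cdots\hat M_j(\nu_j),$$

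where $(N)_j=N(N-1)\cdots(N-j+1)$.

Given a polynomial $q$, define $\Lambda_u(q)$ by replacing $T^{-1}$ with $q(G)$ in $\Lambda_u$. Then

$$\mathcal D=p^{-1}\sum_{u=k+1}^L\operatorname{Tr}\Lambda_u(q)\Lambda_u(q)^*$$

is a linear combination of traces of words with at most four special letters. Replacing each trace by $\hat U$ gives the statistic $\hat{\mathcal D}$. The test rejects when $\hat{\mathcal D}$ is large. The polynomial and the critical value depend on the constants of the class, and are given in Section 5.3.

### 4.2. Order of an autoregressive process

Let $\mathcal P(K,\delta)$ consist of the processes in $\mathcal P$ that have order $k_0\le K$ and, if $k_0\ge1$, satisfy $\Delta_{k_0-1}\ge\delta$.

**Corollary 4.1.** *Fix $K\ge2$. The order can be estimated consistently, uniformly over $\mathcal P(K,\delta)$, for every $\delta>0$ if and only if $\log p/\log n\to1$.*

The estimator is the first $k$ at which the test accepts.

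### 4.3. Order of a moving average process

A moving average has order at most $q_0$ exactly when $p^{-1}\sum_{u>q_0}\|\Gamma_u\|_F^2=0$. No inverse is involved. When $p/n\to y$, Lemma 5.2 estimates this quantity with error $n^{-1}(\log n)^C$, whatever the value of $y$. Hence, for $ky>1$, finding an autoregressive order is harder than finding a moving average order by a power of $n$.

## 5. Proofs

All estimates are for sufficiently large $n$.

### 5.1. Approximation and its dual

**Lemma 5.1.** *Let $R\ge R_0>1$ and $d\ge d_0$, where $d_0$ and all constants depend only on $r$ and $R_0$.*

*(a) There is a real polynomial $q(x)=\sum q_jx^j$ of degree at most $Cd$ such that*

$$\sup_{[0,r]}\Big|q(x)-\frac1{1-x}\Big|\le Ce^{-dv},\qquad|q_j|R^j\le Ce^{d(V-v)}.$$

*(b) For $0\le\tau\le1/2$, the equation $\Phi_d=\tau$ has exactly $d$ roots $x_i(\tau)$ in the closed disc. They are simple and lie in $[cd^{-2},r-cd^{-2}]$. The numbers $w_i=1/\Phi_d'(x_i)=dx_i/d\tau$ satisfy*

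$$\sum_i|w_i|\le C,\qquad\Big|\sum_iw_ix_i^{j-1}\Big|\le CR^je^{-dV}\ \ (j\ge1),\qquad\sum_i\frac{w_i}{1-x_i}\ge ce^{-dv}. \tag{5.1}$$

**Proof.** (a) The function $\{1-\Phi_d(z)/\Phi_d(1)\}/(1-z)$ is analytic in the disc and is at most $Ce^{d(V-v)}$ in modulus on the circle. Cauchy's estimate gives the bound on its Taylor coefficients. Since $|\Phi_d|\le1$ on $[0,r]$, the function is within $Ce^{-dv}$ of $1/(1-x)$ there.

Truncate its series at degree $\lceil dV/\log(R/r)\rceil$, which is at most $Cd$ by (2.2). This adds an error of at most $Ce^{-dv}$ on $[0,r]$.

(b) A root has $\operatorname{Re}\Xi=0$, so it lies on the slit and solves $\cos(d\vartheta)=\tau$. There are $d$ solutions, and all have $\pi/(3d)\le\vartheta\le\pi-\pi/(3d)$. Now (2.2) gives their location and the bound $|\Phi_d'(x_i)|\ge cd$.

On the circle, $|\Phi_d-\tau|\ge e^{dV}/4$. The residue theorem gives

$$\sum_iw_ix_i^{j-1}=\frac1{2\pi i}\oint\frac{z^{j-1}\,dz}{\Phi_d-\tau},\qquad\sum_i\frac{w_i}{1-x_i}=\frac1{\cosh(dv)-\tau}+\frac1{2\pi i}\oint\frac{dz}{(1-z)(\Phi_d-\tau)}.$$

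The last integral is $O(e^{-dV})$, and $V-v\ge c$. This proves (5.1). ∎

### 5.2. The variance of a long word

Put $\lambda_n=(1+p/n)\log n$.

**Lemma 5.2.** *Fix $s_0$ and $C_0$. Suppose $p\le n^{3/2}$ and $R\ge R_n^+$. For each process in $\mathcal P$ there is an event $\Omega$ with $P(\Omega^c)\le5/(np)$ such that*

$$E\big[(\hat U(M)-\operatorname{Tr}M)^2\,1_\Omega\big]\le\lambda_n^CR^{2j}$$

*for every word $M$ of length $j\le C_0\log n$ with at most $s_0$ special letters. Here $C$ also depends on $s_0$ and $C_0$. For independent observations and $k=1$, we may take $R=\sqrt{p/n}$ if this exceeds $1$.*

**Proof.** *Step 1: truncation.* Let $\epsilon_n=\sum_{i>L}be^{-i/b}$ and $\tilde X_t=(1+\epsilon_n)^{-1}\sum_{i\le L}\psi_i\varepsilon_{t-i}$. The spectral density of $\tilde X$ is at most $I$, and $E|X_t-\tilde X_t|^2\le4p\epsilon_n^2$.

Let $\Omega$ be the event that $|X_t|\le np$ and $|X_t-\tilde X_t|\le np\epsilon_n$ for all $t\le n$. Chebyshev's inequality gives the bound on $P(\Omega^c)$. On $\Omega$, replacing $X$ by $\tilde X$ changes $\hat U(M)$ and $\operatorname{Tr}M$ by at most $(np)^{Cj}\epsilon_n\le1$.

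It is therefore enough to bound the variance for $\tilde X$, and we drop the tilde. The batches are now independent, $0\le G\le I$, and every letter has norm at most $1$.

*Step 2: diagrams.* Write $\hat M_i(\nu)=M_i+D_i(\nu)$. Then

$$\hat U(M)-\operatorname{Tr}M=\sum_{\emptyset\ne I\subset\{1,\dots,j\}}\frac1{(N)_{|I|}}\sum_{(\nu_i)_{i\in I}\ \mathrm{distinct}}\operatorname{Tr}M(I,\nu),$$

where $M(I,\nu)$ has $D_i(\nu_i)$ in place of $M_i$ for $i\in I$.

Square this, and draw the two copies of the word on an upper and a lower circle. A term has mean zero unless the two copies use the same batches. In that case the batches pair the chosen upper positions with the chosen lower positions. Call the pairs *rungs*, and let $\rho$ be their number. Each system of rungs has weight $1/(N)_\rho$, and is averaged over assignments of distinct batches to its rungs.

A rung joining $D$ and $D'$ contributes

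$$\begin{aligned}\pm ED_{xy}D'_{x'y'}={}&\frac1B\sum_{|h|<B}\Big(1-\frac{|h|}B\Big)\big(C^1_{xx'}C^2_{yy'}+C^3_{xy'}C^4_{yx'}\big)\\&+\frac1{B^2}\sum_{t,t',t''}\sum_{i=1}^p(E\varepsilon_{t'',i}^4-3)\,\Psi^1_{xi}\Psi^2_{yi}\Psi^3_{x'i}\Psi^4_{y'i}.\end{aligned}\tag{5.2}$$

Here $C^1,\dots,C^4$ are cross-covariances at time shift $h$, and $\Psi^1,\dots,\Psi^4$ are covariances with $\varepsilon_{t''}$. All have norm at most $1$. There are at most $3B^3$ triples $(t,t',t'')$. The sign is $+$ when both letters are ordinary.

According to the three terms in (5.2), give each rung the type *straight*, *twisted* or *cumulant*. A *diagram* is a system of rungs with types. Only cumulant rungs depend on their batches, and our bounds will be uniform in those batches.

The rungs cut each circle into $\rho$ *segments*, each a possibly empty product of letters. Once the time variables in (5.2) are fixed, the sum over matrix indices factorizes over connected components. Every component contains an upper segment. A component without cumulant rungs is a loop that alternates between upper and lower segments. Its value is a trace of modulus at most $kp$.

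For the other components we use the following bound of Mingo and Speicher (2012). Let a connected multigraph without cut edges carry a $p\times p$ matrix on each edge. Sum the product of the corresponding entries over all labellings of the vertices. The result has modulus at most $p$ times the product of the norms.

In our case the vertices are the cumulant rungs. They have degree four, so there are no cut edges. The cumulants are treated as diagonal matrices on additional loops. Hence such a component has modulus at most $p$, times a factor $b$ for each cumulant rung.

The diagrams with $\rho=1$ have one component and contribute at most $\lambda_n^C$ in total. From now on $\rho\ge2$.

*Step 3: cells.* A *cell* is a loop with one upper and one lower segment, such that all letters in these segments and at their ends are ordinary. Suppose that the segments are $G^\alpha$ and $G^{\alpha'}$, and that the two rungs have shifts $h$ and $h'$. The value of the cell is $nQ^{\alpha,\alpha'}(h,h')$, where

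$$Q^{\alpha,\alpha'}(h,h')=n^{-1}\operatorname{Tr}(G^\alpha C_{h'}G^{\alpha'}C_h^*),\qquad C_h=EY_tY_{t+h}^*.$$

Let $Q(z,z')=\sum_{\alpha,\alpha'\ge0}z^{-\alpha-1}z'^{-\alpha'-1}Q^{\alpha,\alpha'}$. We claim that

$$\|Q(z,z')\|\le1\qquad\text{for }|z|=|z'|=R. \tag{5.3}$$

Since $G\ge0$, each $Q^{\alpha,\alpha'}$ is a Gram matrix. By the Cauchy–Schwarz inequality it is enough to take $z=z'=R$.

Let $A=(R-G)^{-1}$, and let $F(\theta)\ge0$ be the spectral density of $Y_t$. Then $\operatorname{Tr}F(\theta)\le kp$ and $\int F\,d\theta/2\pi=T$. In the Fourier basis, $Q(R,R)$ is a compression of the integral operator with the nonnegative symmetric kernel $n^{-1}\operatorname{Tr}\{AF(\theta)AF(\theta')\}$. Schur's test gives

$$\|Q(R,R)\|\le\frac1n\sup_\theta\operatorname{Tr}\{F(\theta)ATA\}\le\frac{kp}n\max_{0\le x\le1}\frac x{(x+R-1)^2}.$$

The maximum is $R^{-2}$ if $R\ge2$ and $1/\{4(R-1)\}$ otherwise. This proves (5.3).

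For independent observations and $k=1$ we have $F=T$. The middle expression is then $n^{-1}\operatorname{Tr}(AT)^2\le p/(nR^2)$ for every $R>1$.

*Step 4: ladders.* Let $e$ be the number of upper segments that are not in cells, and suppose first that $e\ge1$.

A component containing a cumulant rung has at least two upper segments. So does any loop that is not a cell, except for at most $4s_0$ loops that touch a special letter. The number of components other than cells is therefore at most

$$e'=\min(e,\ e/2+2s_0).$$

Removing the $e$ segments splits the rungs into $e$ *ladders*, in which consecutive rungs are joined by cells. A cumulant rung is a ladder by itself. In any other ladder the rungs are all straight or all twisted. Accordingly, the ladder runs along an arc of the lower circle in the same or the opposite direction.

For each ladder, record its end positions on both circles, its number of rungs and its type. There are at most $(3j^5)^e$ such records. Fix a record, and fix the time variables of the end rungs. This determines $\rho$ and all the components other than cells.

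Consider a ladder with $i\ge1$ cells, whose end rungs are $j_1$ steps apart on the upper circle and $j_2$ steps apart on the lower one. Sum over the positions and shifts of its inner rungs. Apart from the factors $1/B$, the result is $n^i$ times an entry of the coefficient of $z^{-j_1}z'^{-j_2}$ in

$$Q\Pi Q\cdots\Pi Q,\qquad\Pi=\operatorname{diag}(1-|h|/B),$$

with $i$ factors $Q=Q(z,z')$. By (5.3) and Cauchy's estimate, it has modulus at most $n^iR^{j_1+j_2}$.

There are $\rho-e$ cells in all. Summing over the time variables of the end rungs costs at most $CB^2$ per ladder. Hence a record contributes at most

$$\frac{n^{\rho-e}}{(N)_\rho B^\rho}\,(CB^2)^e(kp)^{e'}R^{2j}.$$

Moreover, $n^\rho/\{(N)_\rho B^\rho\}\le(1+C/\log n)^j\le C$. So these diagrams contribute at most

$$CR^{2j}\sum_{e\ge1}(Cj^5B^2/n)^e(kp)^{e'}.$$

The terms with $e\le4s_0$ are at most $\lambda_n^C$. After that the terms decrease geometrically, because $j^5B^2\sqrt{kp}/n\to0$.

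If $e=0$, the diagram is one closed ladder. Mark one of its rungs, which counts each diagram exactly $\rho$ times. Fix $\rho$ and the positions and type of the marked rung. The same estimate, applied to $\operatorname{Tr}(\Pi Q)^\rho$, bounds the total contribution by $Cj^3BR^{2j}$. ∎

**Remark 5.1.** The statistic can be computed in polynomial time by the colour coding method of Alon, Yuster and Zwick (1995); compare Hopkins and Steurer (2017). Discard fewer than $j$ batches so that $j$ divides $N$. Split the batches at random into $j$ equal classes, and average only over tuples that use every class. A recursion over sets of classes computes this average with $O(j2^j)$ matrix products.

In the proof above, $(N)_\rho$ is then replaced by $(j)_\rho(N/j)^\rho$, which multiplies the bound by at most $\exp(j)$. Averaging over $\lceil\exp(j)\rceil=n^{O(1)}$ independent splits removes this factor.

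### 5.3. Proof of the upper bounds

Let $R=R_n^+$ and $\omega=\omega(R)$. By (2.2), $(1+p/n)^\omega\le C$. Also $(\log p)^\omega=(\ell_n/\omega)^\omega\le2\ell_n$. Hence

$$\lambda_n^\omega\le C\ell_n. \tag{5.4}$$

*Theorem 3.1(a).* Take $q$ from Lemma 5.1(a), with $d\le(\log p)/(2V)$. By (A2), $\|\Gamma_u\|\le Ce^{-u/b}$. So $\|\Lambda_u\|\le Ce^{-u/b}$ and $\|\Lambda_u(q)-\Lambda_u\|\le Ce^{-u/b}e^{-dv}$. With (3.1), this gives

$$\sqrt{a\Delta_k}-Ce^{-dv}\le\sqrt{\mathcal D}\le\sqrt{\Delta_k}+Ce^{-dv}. \tag{5.5}$$

By Lemma 5.2 and Minkowski's inequality,

$$\big\|(\hat{\mathcal D}-\mathcal D)1_\Omega\big\|_{L^2}\le p^{-1}\lambda_n^CLR^4\Big(1+\sum_j|q_j|R^j\Big)^2\le p^{-1}\lambda_n^{C_1}e^{2d(V-v)}.$$

Choose the largest $d$ with $e^{2dV}\le p\lambda_n^{-C_1}$. Then $d\to\infty$, and the last bound is at most $e^{-2dv}$. By (5.4), $e^{-2dv}\le C\delta_n\ell_n^{C_1}$.

Reject when $\hat{\mathcal D}>\ell_ne^{-2dv}$. By (5.5) and Chebyshev's inequality, both error probabilities tend to zero uniformly at separation $\delta_n\ell_n^{C_1+2}$. ∎

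*Theorem 3.2(a).* Write $T_k$ for $T$, and let $\det T_0=1$. Then $\det\Sigma_{k-1}=\det T_k/\det T_{k-1}$.

The polynomial $\tilde q(x)=\int_0^xq$ is within $Ce^{-dv}$ of $-\log(1-x)$ on $[0,r]$. Estimate $-p^{-1}\log\det T_k$ by applying $\hat U$ to each term of $p^{-1}\operatorname{Tr}\tilde q(G)$. On $\Omega$, the $L^2$ error is at most

$$Ce^{-dv}+p^{-1}\lambda_n^{C_1}e^{d(V-v)}.$$

Choose the largest $d$ with $e^{dV}\le p\lambda_n^{-C_1}$, and use (5.4). The same $R$ serves for $T_{k-1}$. The last sentence of Lemma 5.2 gives the upper bound in part (c). ∎

### 5.4. Signed perturbations of the Wishart law

A finite signed measure $\mu$ on the nonnegative definite $n\times n$ matrices is determined by its Laplace transform $\int e^{-\operatorname{Tr}(HW)/2}\,d\mu(W)$, $H>0$. Products of transforms correspond to convolutions. The total variation norm $\|\mu\|_1$ is submultiplicative under convolution. We use the variable

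$$S=H(I+H)^{-1}.$$

Let $P(S)=\langle\mathbf c,S^{\otimes j}\rangle$ be a real homogeneous polynomial of degree $j$, where $\mathbf c\in(\mathbb R^n)^{\otimes2j}$. Let $\mathfrak H_j$ be the group of the $2^jj!$ permutations that preserve the pairing $\pi_0=\{\{1,2\},\dots,\{2j-1,2j\}\}$. Put

$$\|P\|_m^2=m^{-j}\sum_{\sigma\in\mathfrak H_j}\langle\mathbf c,\sigma\mathbf c\rangle.$$

Averaging $\mathbf c$ over $\mathfrak H_j$ changes neither $P$ nor this sum. After averaging, $\|P\|_m^2=m^{-j}|\mathfrak H_j||\mathbf c|^2$. So $\|\cdot\|_m$ is a well defined norm.

**Lemma 5.3.** *If $j^2\le m/4$, then $\det(I+H)^{-m/2}P(S)$ is the Laplace transform of a signed measure $\mu$ with $\|\mu\|_1\le\sqrt2\,\|P\|_m$.*

**Proof.** For a pairing $\pi$ of $\{1,\dots,2j\}$, let $\mathbf e_\pi\in(\mathbb R^m)^{\otimes2j}$ be the indicator that paired indices agree. The Gram matrix of these tensors has nonnegative entries and diagonal entries $m^j$. Its row sums are

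$$m(m+2)\cdots(m+2j-2)\le\tfrac32m^j.$$

By the Neumann series it is invertible, and its inverse has absolute row sums at most $2m^{-j}$. This inverse is the Weingarten matrix of Collins and Śniady (2006). Its entries are $\langle\phi_\pi,\phi_{\pi'}\rangle$, where $(\phi_\pi)$ is the dual basis in the span of the $\mathbf e_\pi$.

Take $\mathbf c$ invariant under $\mathfrak H_j$. Let $Z$ be an $m\times n$ standard Gaussian matrix, and let $\chi$ be the Wick ordering of $\langle\phi_{\pi_0}\otimes\mathbf c,Z^{\otimes2j}\rangle$. Tilting by $e^{-\operatorname{Tr}(HZ^*Z)/2}$ changes the covariance of each row from $I$ to $I-S$. Wick's formula then gives a sum over pairings, in which only $\pi_0$ survives:

$$E\big[\chi e^{-\operatorname{Tr}(HZ^*Z)/2}\big]=\det(I+H)^{-m/2}(-1)^jP(S).$$

Summing over all permutations $\sigma$ of $2j$ points, we also have

$$E\chi^2=\sum_\sigma\langle\phi_{\pi_0},\phi_{\sigma\pi_0}\rangle\langle\mathbf c,\sigma\mathbf c\rangle\le2m^{-j}|\mathfrak H_j||\mathbf c|^2.$$

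Take $\mu(\cdot)=(-1)^jE[\chi\,1\{Z^*Z\in\cdot\}]$. ∎

Let $\bar n=n+k+1$. For $0\le l\le k+1$, let $J_l$ be the $n\times\bar n$ matrix with entries $1\{t'=t-l\}$, where $1\le t\le n$ and $-k\le t'\le n$. Put

$$S_l=J_l^*SJ_l,\qquad\bar S=k^{-1}(S_1+\dots+S_k).$$

From here on, the ordinary letter is $\bar S$ and the special letters are $S_0$ and $S_{k+1}$.

**Lemma 5.4.** *Let $P$ be the trace, or an entry, of a word of length $j$ with $s$ special letters. If $4kj^2\le\sqrt{\bar n}$, then*

$$\|P\|_m^2\le4jk^{s+1}\Big(\frac{\bar n}{km}\Big)^j.$$

**Proof.** With entries of $S$ outside its range set to zero,

$$P=E_l\sum_t\prod_{i=1}^jS(t_{i-1}+l_i,\ t_i+l_i).$$

The $l_i$ are independent. They are uniform on $\{1,\dots,k\}$ for ordinary letters and constant for special ones. Either $t_0=t_j$, or both are fixed.

An element $\sigma\in\mathfrak H_j$ joins two copies of this expression by $j$ straight or twisted rungs. The $i$th rung forces both of its lower indices to exceed the matching upper indices by $h_i=l_i-l'_{\sigma(i)}$. Thus $\langle\mathbf c,\sigma\mathbf c\rangle$ is at most the expected number of solutions of these equations. A closed loop of indices has at most $\bar n$ solutions, and a chain ending at a fixed index has at most one.

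Call a loop *short* if it has only one upper index. Let $e$ be the number of $t_1,\dots,t_{j-1}$ that are not in short loops. There are at most $(j-1-e)+1+e/2=j-e/2$ loops.

A short loop through $t_i$ forces $h_i=h_{i+1}$. Expose $l'$, and then $l_1,l_2,\dots$ in turn. This shows that all these constraints hold with probability at most $k^{-(j-1-e-s)}$.

Finally, $\sigma$ is determined by the $e$ indices together with the image and type of the first rung in each of the $e+1$ runs between them. So there are at most $j^e(2j)^{e+1}$ such $\sigma$. Hence

$$\|P\|_m^2\le2jk^{s+1}\Big(\frac{\bar n}{km}\Big)^j\sum_{e\ge0}\Big(\frac{2kj^2}{\sqrt{\bar n}}\Big)^e.\qquad∎$$

### 5.5. Comparison of delayed processes

Let $R=\sqrt{kp/n}\ge R_0>1$. Suppose that $d_0\le d\le C\log n$ and $\log p\le2dV$.

Take an index set $\mathcal I$ with at most $2d$ *ordinary* indices, each having the delay set $\{1,\dots,k\}$. It may also contain two *special* indices $\alpha$ and $\beta$, with delay sets $\{0\}$ and $\{k+1\}$. Let $p_0$ be the number of pairs $(\iota,l)$ such that $l$ is a delay of $\iota$. Let $\Theta:\mathbb R^{\mathcal I}\to\mathbb R^{p_0}$ be the isometry that spreads each coordinate equally over its delays.

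Given a symmetric matrix $g$ on $\mathbb R^{\mathcal I}$ with $0\le g\le rI$, take independent vectors $\zeta_t\sim\mathcal N(0,I-\Theta g\Theta^*)$. A *block* is the $p_0$-dimensional process

$$X_t(\iota,l)=\zeta_{t-l}(\iota,l).$$

Its spectral density is unitarily conjugate to $I-\Theta g\Theta^*$. It has the form (1.1) with $\|\psi_l\|\le1$ and $\psi_l=0$ for $l>k+1$.

Stack $N_0=\lfloor p/(2dp_0)\rfloor$ independent blocks and $m=p-N_0p_0$ independent standard white noise coordinates. This process belongs to $\mathcal P$. We have $N_0\ge cpd^{-2}$ and $m\ge p(1-1/(2d))$. So for $j=O(d)$, Lemma 5.4 gives

$$\|P\|_m\le C\sqrt j\,k^{s/2}R^{-j}. \tag{5.6}$$

Let $\mathbf X$ be the $p\times n$ data matrix, and let $\mu_g$ be the law of $\mathbf X^*\mathbf X$. Let $\mathcal S$ be block diagonal over $\mathcal I$, with block $\bar S$ at ordinary indices, $S_0$ at $\alpha$ and $S_{k+1}$ at $\beta$. We also write $g$ for $g\otimes I_{\bar n}$.

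**Lemma 5.5.** *Let $g_\tau$ be a smooth path of such matrices, with $\|\dot g_\tau\|\le C$. Suppose that the special rows of $g_\tau$ have Euclidean norm at most $a/(4\sqrt k)$. Then, for $J=C_2d$ with a suitable integer $C_2=C_2(a)$, and uniformly in $\tau$,*

$$\|\partial_\tau\mu_{g_\tau}\|_1\le N_0\sum_{j=1}^J\frac1j\big\|\partial_\tau\operatorname{Tr}(\mathcal Sg_\tau)^j\big\|_m+o(1).$$

**Proof.** The vector $x$ of the $p_0n$ observations of one block has covariance $\mathcal C=I-\boldsymbol\Theta g\boldsymbol\Theta^*\ge aI$. Here the nonzero blocks of $\boldsymbol\Theta$ are $\Theta_{(\iota,l),\iota}J_l$. Note that $\|\boldsymbol\Theta\|\le1$ and $\boldsymbol\Theta^*(I\otimes S)\boldsymbol\Theta=\mathcal S$.

The Gram matrix of one block therefore has Laplace transform

$$\mathcal L=\det\{I+(I\otimes H)\mathcal C\}^{-1/2}=\det(I+H)^{-p_0/2}\det(I-\mathcal Sg)^{-1/2}.$$

The law $\mu_{g_\tau}$ is the image of a smooth family of nondegenerate Gaussian laws, so it is continuously differentiable in total variation. Its derivative has Laplace transform

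$$\frac{N_0}2\det(I+H)^{-m/2}\mathcal L^{N_0}\operatorname{Tr}(\dot g\mathcal K),\qquad\mathcal K=(I-\mathcal Sg)^{-1}\mathcal S.$$

We use the exact expansion

$$\operatorname{Tr}(\dot g\mathcal K)=\sum_{j=1}^J\frac1j\,\partial_\tau\operatorname{Tr}(\mathcal Sg)^j+\operatorname{Tr}\{\dot g(\mathcal Sg)^J\mathcal K\}. \tag{5.7}$$

Since $\mathcal L^{N_0}$ is the transform of a probability measure, Lemma 5.3 bounds the contribution of the sum as claimed.

For the last term, tilt the law of $x$ by $e^{-x^*(I\otimes H)x/2}$. The matrix $\boldsymbol\Theta^*(\mathcal C^{-1}-\mathcal C^{-1}xx^*\mathcal C^{-1})\boldsymbol\Theta$ then has mean

$$\boldsymbol\Theta^*(\mathcal C+I\otimes H^{-1})^{-1}\boldsymbol\Theta=\mathcal K.$$

Under the original law, its entries have $L^1$ norm at most $2/a$. Thus every entry of $\mathcal L\mathcal K$ is the transform of a signed measure of norm at most $2/a$.

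Next, expand $(\mathcal Sg)^J$ in words. The ordinary rows of $g$ form a matrix of norm at most $r$, and each special row has norm at most $a/(4\sqrt k)$. By (5.6), every entry of $(\mathcal Sg)^J$ has $\|\cdot\|_m$ norm at most

$$C\sqrt J\,\{(r+a/2)/R\}^J.$$

By (2.2) and the inequality $\log p\le2dV$, this is at most $C\sqrt J\,p^{-6}$ when $C_2$ is large.

The last trace in (5.7)  is a sum of at most $(|\mathcal I|\bar n)^3\le Cp^4$ products of entries. By Lemma 5.3, its contribution is at most $CN_0p^4\sqrt J\,p^{-6}=o(1)$. ∎

Now let $O$ be an independent Haar orthogonal $p\times p$ matrix. For each value of $O$, the process $OX_t$ belongs to $\mathcal P$ and has the same $\Delta_k$ and $\mathcal H_k$ as $X_t$. The conditional law of $O\mathbf X$ given $\mathbf X$ depends only on $\mathbf X^*\mathbf X$. Hence the laws $\mathbb P_g$ of $O\mathbf X$ satisfy

$$\|\mathbb P_g-\mathbb P_{g'}\|_1\le\|\mu_g-\mu_{g'}\|_1. \tag{5.8}$$

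### 5.6. Proof of Theorem 3.1(b) and (c)

Let $d\ge d_0$ be the least integer with $e^{2dV}\ge p\log p$. By (2.2), $d\le C\log n$ for all $p$. In case (b), $d\asymp\ell_n$. In case (c), $d$ is bounded.

Take $x_i$ and $w_i$ from Lemma 5.1(b) at $\tau=0$. Divide the $w_i$ by a constant so that $\sum|w_i|\le1$. Let $\mathcal I$ consist of $\alpha$, $\beta$ and the ordinary indices $1,\dots,d,1',\dots,d'$. Put $\gamma=c_1d^{-2}$, where $c_1$ is small.

For $0\le\tau\le\pi/2$, define a symmetric matrix $g_\tau$ by

$$g_{\alpha\alpha}=g_{\beta\beta}=2\gamma,\qquad g_{ii}=g_{i'i'}=x_i,\qquad g_{\alpha i}=\gamma|w_i|^{1/2},$$

$$g_{\beta i}=\gamma\operatorname{sgn}(w_i)|w_i|^{1/2}\sin\tau,\qquad g_{\beta i'}=\gamma|w_i|^{1/2}\cos\tau,$$

with all other entries zero. The off-diagonal part has norm at most $2\gamma$, and the diagonal entries lie in $[2\gamma,r-2\gamma]$. So $0\le g_\tau\le rI$, and Lemma 5.5 applies.

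*The separation.* The coordinates of $\zeta_t$ are observed at times $t,\dots,t+k+1$. Different vectors $\zeta_t$ remain independent after conditioning on any set of observations.

For $u>k$, the vectors $X_t$ and $X_{t-u}$ involve a common $\zeta$ only if $u=k+1$. In that case they contain its coordinates $\beta$ and $\alpha$, and all its other coordinates are in $Y_t$. So in each block, the only possibly nonzero entry of the $\Lambda_u$, $u>k$, is the conditional covariance of these two coordinates given the rest. It equals

$$-\gamma^2\sin\tau\sum_i\frac{w_i}{1-x_i}.$$

The same reasoning gives $\Delta_{k+1}=0$. By (3.1) and (5.1),

$$\Delta_k=0\ \text{ at }\tau=0,\qquad\Delta_k\ge cd^{-10}e^{-2dv}\ \text{ at }\tau=\pi/2. \tag{5.9}$$

In case (c), the last bound is at least a positive constant. In case (b), the choice of $d$ gives $e^{-2dv}\ge c(p\log p)^{-\omega}\ge c\delta_n/\ell_n$. So the bound is at least $\delta_n\ell_n^{-12}$.

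*The distance.* Expand $\operatorname{Tr}(\mathcal Sg_\tau)^j$ in traces of words. The coefficient of the word without special letters does not depend on $\tau$. Every other word is one of at most $j$ rotations of a word beginning with a special letter. This cancels the factor $1/j$ in Lemma 5.5.

Split such a word into $s$ *stretches*, each a special letter followed by $i\ge0$ ordinary letters. Its coefficient is a product of one factor for each stretch. There are two cases, according to the next special letter in cyclic order.

- If it is the same letter, the factor is $2\gamma$ for $i=0$ and $\gamma^2\sum_l|w_l|x_l^{i-1}$ for $i\ge1$.
- If it is the other letter, the factor is $0$ for $i=0$ and $\gamma^2\sin\tau\sum_lw_lx_l^{i-1}$ for $i\ge1$.

Only stretches of the second kind depend on $\tau$, and their number is even.

Multiply the modulus of each factor, omitting $\sin\tau$, by $R^{-i-1}$, and sum over $i\le J$. By (5.1), the sums for the two kinds satisfy

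$$\eta_0\le2\gamma+J\gamma^2,\qquad\eta_1\le CJ\gamma^2e^{-dV}.$$

For small $c_1$ we have $\sqrt k(\eta_0+\eta_1)\le1/2$. Differentiation in $\tau$ gives a factor of at most $s$, and leaves only words with at least two stretches of the second kind. By (5.6),

$$\sum_{j\le J}\frac1j\big\|\partial_\tau\operatorname{Tr}(\mathcal Sg_\tau)^j\big\|_m\le C\sqrt J\sum_{s\ge2}s\binom s2k^{s/2}\eta_1^2(\eta_0+\eta_1)^{s-2}\le Ce^{-2dV}.$$

Lemma 5.5 and (5.8) now give

$$\|\mathbb P_{g_0}-\mathbb P_{g_{\pi/2}}\|_1\le Cpe^{-2dV}+o(1)\to0.$$

By (5.9), the first law is a mixture of null processes and the second is a mixture of alternatives. Hence the two maximal error probabilities of any test have sum at least $1-o(1)$. ∎

### 5.7. Proof of the lower bound in Theorem 3.2

Let $d$ be the least integer with $e^{dV}\ge p\log p$, so that $d\asymp\ell_n$. Use $d$ ordinary indices and no special ones. For $0\le\tau\le1/2$, let $g_\tau=\operatorname{diag}\{x_i(\tau)\}$, with the roots of Lemma 5.1(b). Then

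$$\frac1j\,\partial_\tau\operatorname{Tr}(\mathcal Sg_\tau)^j=\Big(\sum_iw_ix_i^{j-1}\Big)\operatorname{Tr}\bar S^j.$$

Since $N_0\le p/d^2$, Lemma 5.5 together with (5.1), (5.6) and (5.8) gives

$$\|\mathbb P_{g_0}-\mathbb P_{g_{1/2}}\|_1\le CN_0J^{3/2}e^{-dV}+o(1)\to0.$$

Each $\zeta_t$ is now observed at $k$ consecutive times, so the process has order at most $k-1$. The Kolmogorov–Szegő formula $\log\det\Sigma_\infty=\int\log\det f\,d\theta/2\pi$ gives

$$\mathcal H_k=\frac{N_0}p\sum_i\log\{1-x_i(\tau)\}.$$

By (5.1), the values at $\tau=0$ and $\tau=1/2$ differ by at least $cd^{-2}e^{-dv}\ge c\delta_n\ell_n^{-3}$. An estimator with error less than half this difference would distinguish the two mixtures. This proves (b). For $k=1$ the observations are independent, which also completes the proof of (c). ∎

### 5.8. Proof of Corollary 4.1

Suppose $\log p/\log n\to1$. Theorem 3.1(a) gives uniformly consistent tests at separation $\delta$ for $1\le k\le K$. For $k=0$ we have $\Lambda_u=\Gamma_u$, and Lemma 5.2 estimates $\mathcal D$ with error $\lambda_n^C/p\to0$. Since $\Delta_k$ is nonincreasing in $k$, the first test to accept is the one at the true order, with probability tending to one uniformly.

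Otherwise $p\ge n^{1+\epsilon}$ along a subsequence. Use the construction of Section 5.6 with $k=1$, where $d$ is bounded. The alternative has order $2$ and $\Delta_1\ge c$. The null process has $\Delta_1=0$, and by (3.1) and (5.1),

$$\Delta_0\ge p^{-1}\|\Gamma_1\|_F^2\ge\frac{N_0}p\,\gamma^2\sum_i|w_i|\ge c.$$

For small $\delta$, both processes and all their rotations belong to $\mathcal P(K,\delta)$. They have different orders, and the two mixtures are asymptotically indistinguishable. ∎
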